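\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\varepsilon,\delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\en}{\mathbf{e}}

\begin{document}

\title{Stochastic Heat Equation Driven by Rough Fractional Noise: Critical Coupling and Local Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the It\^o-Skorohod heat equation with a multiplicative Gaussian
noise, white in space and fractional in time, for Hurst parameters beyond the
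existence theory: $0<H\le\frac38$ in dimension one and $0<H<\frac12$ in
dimension two. We find the exact size of the coupling constant for which the
regularized solutions have a nondegenerate limit, and we identify this limit. In
dimension one it solves the It\^o equation driven by a new space-time white
noise. In dimension two it is log-normal, up to an explicit critical constant.
In both cases the moments of all orders converge, and for stronger coupling the
solutions tend to zero in probability. The proofs rest on a martingale
decomposition of a weighted intersection local time whose weight has total mass
zero.
\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}
\frac{\partial u}{\partial t}=\frac12\Delta u+\beta\,u\diamond
\frac{\partial^2W^H}{\partial t\partial x}  \label{eq}
\end{equation}
on $\R^d$, $d=1,2$. Here $W^H$ is white in space and is a fractional Brownian
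motion with Hurst parameter $H$ in time, $\diamond$ is the Wick product,
$\beta>0$ is a coupling constant, and $u_0\in C_b(\R^d)$ is the initial value.

Hu and Nualart \cite{HN} approached (\ref{eq}), with $\beta=1$, by averaging the
noise over a time interval of length $\delta$ and convolving it with the heat
kernel $p_\eps$. Call $u^{\ed}$ the resulting solution. For $d=1$ and
$H\ge\frac12$, their Theorem 5.3 shows that $u^{\ed}$ has bounded moments of all
orders and converges to the solution of (\ref{eq}). It also expresses the moments
of the limit through intersection local times of independent Brownian motions.
For $d=2$ and $H>\frac12$ they obtained the same conclusions for small times,
depending on the order of the moment. For $d=1$ and $\frac38<H<\frac12$ they
proved that each term of the chaos expansion is finite.

Several of these cases have since been developed further. Chen \cite{Ch}
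obtained solutions and moment formulas for noises that are rough in time. We
regard the range $d=1$, $\frac38<H<\frac12$ as known from that work, and include
a short proof in Remark \ref{r38}. For $H\geq\frac12$ we refer to \cite{CH} on
solvability and to \cite{CDOT} on the blow-up of moments in critical cases.
Quastel, Ram\'{\i}rez and Vir\'ag \cite{QRV} constructed global $L^1$ solutions
in the plane for time-independent noise. For $d=2$ and $H=\frac12$, Caravenna,
Sun and Zygouras \cite{CSZ} found a phase transition when $\beta$ vanishes
logarithmically, with a log-normal limit below the critical point.

This paper treats all the remaining Hurst parameters in dimensions one and two.
Put $\ell=\max(\eps,\delta)$ and let $\beta$ depend on $(\ed)$. The behavior of
$u^{\ed}$ is governed by
\[
\kappa^2=\beta^4v_{\ed},
\]
where $v_{\ed}$ is the explicit integral (\ref{v}). It is of order
$\ell^{4H-1-d/2}$, except for $d=1$ and $H=\frac38$, where it is of order
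$\log(1/\ell)$. We prove the following (Theorems \ref{t1} and \ref{t2},
Corollary \ref{cor}).

\begin{itemize}
\item[i)] Let $d=1$ and $0<H\le\frac38$, and let $\ed\to0$ at any relative
speed. If $\kappa\to\sigma<\infty$, then $u^{\ed}$ converges in law, as a
continuous random field, to the solution of the It\^o equation
$\partial_tZ=\frac12\Delta Z+\sigma Z\dot\zeta$. The space-time white noise
$\zeta$ is independent of $W^H$. For all $k\geq 1$,
\[
E\big[(u^{\ed}_{t,x})^k\big]\to E\Big[\prod_{j=1}^ku_0(x+B^j_t)
\exp\Big(\sigma^2\sum_{i<j}\int_0^t\delta_0(B^i_s-B^j_s)ds\Big)\Big].
\]
If $\kappa\to\infty$, then $u^{\ed}_{t,x}\to0$ in probability. Thus the critical
size of $\beta$ is $\ell^{3/8-H}$, or $|\log\ell|^{-1/4}$ when $H=\frac38$.

\item[ii)] Let $d=2$, $0<H<\frac12$ and $\delta\le\eps\to0$, and suppose that
$\frac{\kappa^2}{4\pi}\log\frac1\eps\to b$. If $b<1$, then $u^{\ed}_{t,x}$
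converges in law to $p_tu_0(x)$ times a log-normal variable, and for all $t>0$
and $k\geq 1$,
\[
E\big[(u^{\ed}_{t,x})^k\big]\to(p_tu_0(x))^k(1-b)^{-k(k-1)/2}.
\]
If $b\ge1$, then $u^{\ed}_{t,x}\to0$ in probability.

\item[iii)] These thresholds give a necessary and sufficient condition for the
uniform moment bound of \cite[Theorem 5.3]{HN}, the same for every order $p>1$.
In particular, the coupling has to vanish: for fixed $\beta$ the approximations
collapse to zero.
\end{itemize}

The regime $\delta\ll\eps$ used in \cite{HN} is included. So is the range
$H\le\frac d4$, where even the equation with additive noise has no
function-valued solution.

Statement i) is an instance of renormalization in the presence of variance
blow-up. This phenomenon was exhibited for the KPZ equation by Hairer \cite{Ha}
and by Gerencs\'er and Toninelli \cite{GT}. It was then established for the
generalized parabolic Anderson model by Gerencs\'er and Hsu \cite{GH}, and for
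It\^o equations by Dareiotis and Gerencs\'er \cite{DG}. In these SPDEs the
additional roughness is spatial. Here it is temporal, so there is no It\^o
calculus for the noise, and the Skorohod solution is not Markovian. For white
noise in time, the analogue of the law in ii) is due to \cite{CSZ}; the moments
were computed for the planar polymer by Lygkonis and Zygouras \cite{LZ}, see also
\cite{CZ}.

For $H<\frac12$ the time covariance has integral zero. As a result, the weighted
intersection local time of \cite{HN} is close to a martingale. We show that the
bracket of this martingale is close to an ordinary local time, with errors that
are small in every exponential moment. This gives the limits of all mixed
moments, from which we recover the law. The martingale comes from the classical
device of solving a Poisson equation. The use of moments to identify a stochastic
heat equation is in the spirit of Tsai \cite{Ts} and Parekh \cite{Pa}. The time
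windows used in dimension two are those of Cosco and Donadini \cite{CD}, and the
monotonicity argument for strong coupling is taken from \cite{CSZ}. We do not
treat the case $\delta>\eps$ in the plane, nor the critical window around $b=1$,
where one may expect the stochastic heat flow of \cite{CSZ2} after averaging in
space.

Section 2 fixes the notation and collects three general lemmas. The weighted
intersection local times are analyzed in Section 3. Sections 4 and 5 contain the
limit theorems in dimensions one and two.

\section{Preliminaries}

Let $H<\frac12$. The noise $W^H$ is the centered Gaussian family on
$\R\times\R^d$ with
\[
E\big[W^H(\phi)^2\big]=\frac{c_H}{(2\pi)^{d+1}}\int|\hat\phi(\tau,\xi)|^2
|\tau|^{1-2H}d\tau d\xi,\qquad c_H=\Gamma(2H+1)\sin\pi H .
\]
With $\varphi_\delta=\delta^{-1}\mathbf 1_{[0,\delta]}$ and
$p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, set
\[
\dot W^{\ed}_{t,x}=\int_{\R}\int_{\R^d}\varphi_\delta(t-s)p_\eps(x-y)dW^H_{s,y}.
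\]
This is the regularization of \cite{HN}, except that we keep the noise at
negative times in order to have a stationary field; the two agree for
$t\ge\delta$. The covariance is $\gamma_\delta(t-s)p_{2\eps}(x-y)$, where
\[
\gamma_\delta(t)=\frac{|t+\delta|^{2H}+|t-\delta|^{2H}-2|t|^{2H}}{2\delta^2},
\qquad
\hat\gamma_\delta(\tau)=c_H|\tau|^{1-2H}
\Big(\frac{\sin(\delta\tau/2)}{\delta\tau/2}\Big)^2 .
\]
Note that $|\gamma_\delta(t)|\le C|t|^{2H-2}$ and
$\|\gamma_\delta\|_{L^1}=C\delta^{2H-1}$. Define
\begin{equation}
v_{\ed}=\frac1{2(2\pi)^{d+1}}\int_{\R\times\R^d}
\frac{\hat\gamma_\delta(\tau)^2e^{-2\eps|\xi|^2}|\xi|^4\,d\tau d\xi}
{\big(\tau^2+|\xi|^4/4\big)\big(\tau^2+(1+|\xi|^2/2)^2\big)},
\qquad\kappa^2=\beta^4v_{\ed}.  \label{v}
\end{equation}
Except in Remark \ref{r38}, we assume that
\begin{equation}
d=1,\ 0<H\le\tfrac38,\qquad\text{or}\qquad d=2,\ 0<H<\tfrac12,\ \delta\le\eps.
\label{range}
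\end{equation}
All limits are along a sequence of triples $(\ed,\beta)$ with
$\ell=\max(\ed)\to0$, and we write $\Theta=\log(1/\ell)$. Constants $C$ do not
depend on the position in this sequence.

Fix $T\ge1$. For a centered Gaussian variable $N$ put
$\exp^\diamond(N)=\exp(N-\frac12EN^2)$. Given $z=(t,x)\in[0,T]\times\R^d$, let
$X$ be a Brownian motion, independent of the noise, that starts from $x$ at time
$T-t$. For an interval $I\subset[T-t,T]$, which we call a window, and for
$g\in C_b(\R^d)$, set
\[
u[z,I,g]=E^X\Big[g(X_T)\exp^\diamond\Big(\beta\int_I\dot W^{\ed}_{T-s,X_s}ds\Big)\Big].
\]
The solution of (\ref{eq}) with the noise $\dot W^{\ed}$ is
$u^{\ed}_{t,x}=u[z,[T-t,T],u_0]$. This is \cite[Proposition 5.2]{HN}, whose proof
by the $S$-transform applies to every $H$. Integrating out the noise gives, for
independent motions $X^i$ associated with points $z_i=(t_i,x_i)$,
\begin{equation}
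E\prod_{i=1}^ku[z_i,I_i,g_i]
=E\Big[\prod_{i=1}^kg_i(X^i_T)\exp\Big(\sum_{i<j}L^{ij}\Big)\Big],  \label{mom}
\end{equation}
where
\[
L^{ij}=\beta^2\int_{I_i}\int_{I_j}\gamma_\delta(r-s)p_{2\eps}(X^i_s-X^j_r)\,drds .
\]

Next, consider a Brownian filtration $(\cG_s)$ on a bounded time interval,
possibly enlarged by an independent initial $\sigma$-field. Processes start from
zero, and a process written without a time index denotes its terminal value. The
\emph{energy} of an adapted, increasing, absolutely continuous process $A$ is
\[
\en(A)=\sup_s\big\|E(A-A_s\,|\,\cG_s)\big\|_\infty .
\]
By the tower property, it suffices to take $s$ in an interval outside which $A$
is constant. For a continuous martingale $N$ let
$\cE(N)=\exp(N-\frac12\langle N\rangle)$. Khasminskii's inequality and the
Cauchy-Schwarz inequality give
\begin{equation}
Ee^{\lambda A}\le\frac1{1-\lambda\en(A)}\quad(0\le\lambda\en(A)<1),\qquad
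Ee^{\lambda N}\le\big(Ee^{2\lambda^2\langle N\rangle}\big)^{1/2}.  \label{kh}
\end{equation}
A sequence of random variables $\Xi$ is called \emph{negligible} if
$Ee^{\lambda|\Xi|}\to1$ for all $\lambda>0$. In that case $e^\Xi\to1$ in every
$L^p$, $p<\infty$. Finite sums of negligible sequences are negligible.

\begin{lemma}\label{lneg}
Let $A,A'$ be sequences of increasing processes as above and $N$ a sequence of
continuous martingales.
\begin{itemize}
\item[(a)] If $\en(A)\to0$, then $A$ is negligible. If
$\en(\langle N\rangle)\to0$, then $N$ is negligible.
\item[(b)] Let $D=A-A'$. If $\en(A)+\en(A')\le C$ and
$\sup_s\|E(D-D_s|\cG_s)\|_\infty\to0$, then $D$ is negligible.
\item[(c)] If $\en(\langle N\rangle)\le C$, then $E\cE(N)=1$, and $\cE(N)$ is
bounded in $L^p$ for some $p>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{kh}). In (b), let $\eta$ denote the supremum. Since
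$(D-D_s)^2=2\int_{r>s}(D-D_r)dD_r$, we have $E((D-D_s)^2|\cG_s)\le2C\eta$. The
bracket of the martingale $E(D|\cG_s)$ therefore has energy at most $2C\eta$. Its
initial value is bounded by $\eta$, so (a) applies. In (c),
$\en(\langle N\rangle)$ is the squared BMO norm of $N$, and the claim is the
reverse H\"older inequality of \cite[Theorems 2.3 and 3.1]{Ka}, whose exponent
and constant depend only on a bound for this norm.
\end{proof}

The limits we shall meet have moments that grow too fast for the usual method of
moments. The following lemma replaces it.

\begin{lemma}\label{lmom}
Let $\xi=(\xi_\alpha)$ be a family of random variables with finite moments of all
orders. Let $\mathcal A$ be the set of limits, in all $L^p$ with $p<\infty$, of
sequences of polynomials in these variables. Suppose that $\mathcal A$ contains a
Gaussian family with respect to which every $\xi_\alpha$ is measurable. If all
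mixed moments of $\xi^n=(\xi^n_\alpha)$ converge to those of $\xi$, then the
finite-dimensional distributions converge as well.
\end{lemma}

\begin{proof}
Fix $\xi_1,\dots,\xi_r$ in the family and $\eta>0$. There are a vector
$\mathbf g$ from the Gaussian family and polynomials $Q_i$ with
$\|\xi_i-Q_i(\mathbf g)\|_2<\eta$. Choose polynomial maps $P_N$ such that
$P_N(\xi)\to\mathbf g$ in every $L^p$, and put $\mathbf g^n=P_{N(n)}(\xi^n)$. If
$N(n)\to\infty$ slowly enough, all mixed moments of
$(\xi^n_1,\dots,\xi^n_r,\mathbf g^n)$ converge to those of
$(\xi_1,\dots,\xi_r,\mathbf g)$. A Gaussian law is determined by its moments, so
$\mathbf g^n\to\mathbf g$ in law. Moreover,
$\lim_n\|\xi^n_i-Q_i(\mathbf g^n)\|_2<\eta$. As $\eta$ is arbitrary, the result
follows.
\end{proof}

\begin{lemma}\label{lmon}
If $u_0\equiv1$, then $E\big[(u^{\ed}_{t,x})^{1/2}\big]$ is nonincreasing in
$\beta$.
\end{lemma}

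\begin{proof}
For $0<\theta<1$ write $W^H=\theta W'+\sqrt{1-\theta^2}\,W''$ with independent
copies $W',W''$. Conditioning the solution on $W'$ gives the solution with noise
$W'$ and coupling $\theta\beta$. Now apply Jensen's inequality.
\end{proof}

\section{Weighted intersection local times with a rough weight}

In this section we compute the limit of (\ref{mom}). We use the hypothesis
\begin{equation}
\kappa\le C\quad\text{if }d=1,\qquad\kappa^2\Theta\le C\quad\text{if }d=2.
\label{A}
\end{equation}

\subsection{Estimates valid for every path}

Let $f$ be an integrable function on $\R$ with values in a Banach space and with
total variation $\mathrm{Var}f$. Then
\begin{equation}
\|\gamma_\delta*f\|_{L^1}\le C\min\Big(\|f\|_{L^1}^{2H}(\mathrm{Var}f)^{1-2H},\
\delta^{2H-1}\|f\|_{L^1}\Big).  \label{bv}
\end{equation}
The second bound is Young's inequality. For the first, $\gamma_\delta*f$ is the
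convolution of a probability density with
\[
\mathcal Df(r)=H(1-2H)\int_\R\big(f(r)-f(r-q)\big)|q|^{2H-2}dq,
\]
the operator with symbol $c_H|\tau|^{1-2H}$, and
$\|f-f(\cdot-q)\|_{L^1}\le\min(2\|f\|_{L^1},|q|\mathrm{Var}f)$.

For a kernel $K$ on $\R\times\R^d$, a continuous path $X$ and an interval $I$,
write
\[
K^X_I(s,y)=\int_IK(r-s,y-X_r)dr,\qquad N_p(K)=\int_\R\|K(r,\cdot)\|_p\,dr .
\]
Minkowski's inequality gives $\|K^X_I(s,\cdot)\|_p\le N_p(K)$. Let $V=R^X_I$ and,
for $m\ge1$, $U_m=(\Gamma_m)^X_I$, where
\[
R(r,y)=\beta^2\gamma_\delta(r)p_{2\eps}(y),\qquad
\Gamma_m(r,y)=\beta^2\int_0^\infty\gamma_\delta(r-q)e^{-mq}p_{q+2\eps}(y)dq .
\]
Then $U_m\in C^{1,2}_b$ and $(\partial_s+\frac12\Delta-m)U_m=-V$. If $X'$ is a
Brownian motion independent of $X$, It\^o's formula yields
\begin{equation}
\Big|\int_{s_0}^{s_1}V(s,X'_s)ds-\int_{s_0}^{s_1}\nabla U_m(s,X'_s)\cdot dX'_s\Big|
\le\big(2+m(s_1-s_0)\big)\|U_m\|_\infty .  \label{ito}
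\end{equation}

\begin{lemma}\label{lU}
We have $v_{\ed}\asymp\Theta$ if $(d,H)=(1,\frac38)$, and
$v_{\ed}\asymp\ell^{4H-1-d/2}$ otherwise. The following hold uniformly in $X$,
$I$, $s$ and $m$.
\begin{itemize}
\item[(a)] $\|\nabla U_m(s,\cdot)\|_2\le C\kappa$.
\item[(b)] If $d=1$, then $\|U_m\|_\infty\le C\kappa m^{-H/2}$.
\item[(c)] Under (\ref{A}), $\beta\to0$ and $\|U_1\|_\infty\to0$.
\end{itemize}
Moreover, if $X$ is a two-sided Brownian motion and $I=\R$, then
\begin{equation}
E\|\nabla U_1(0,\cdot)\|_2^2=2\kappa^2 .  \label{mean}
\end{equation}
\end{lemma}

\begin{proof}
Put $a_m=m+|\xi|^2/2$ and $e_a(q)=e^{-aq}\mathbf 1_{\{q\ge0\}}$. The spatial
Fourier transform of $U_m$ is
\[
\hat U_m(s,\xi)=\beta^2e^{-\eps|\xi|^2}\int_I(\gamma_\delta*e_{a_m})(r-s)
e^{-i\xi\cdot X_r}dr .
\]
For Brownian motion, $Ee^{-i\xi\cdot(X_r-X_{r'})}=e^{-|\xi|^2|r-r'|/2}$, whose
Fourier transform in $r-r'$ is $|\xi|^2/(\tau^2+|\xi|^4/4)$. Plancherel's
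identity now gives (\ref{mean}). For an arbitrary path, (\ref{bv}) gives
\[
|\hat U_m(s,\xi)|\le C\omega_m(\xi),\qquad
\omega_m=\beta^2e^{-\eps|\xi|^2}a_m^{-2H}(1+\delta a_m)^{2H-1}
\le(a_1/a_m)^{2H}\omega_1 .
\]
Let $w=\int a_1\omega_1^2d\xi$. Then $\|\nabla U_m(s,\cdot)\|_2^2\le Cw$, and
$\kappa^2\le Cw$ by (\ref{mean}).

The region $|\xi|^2>1/\ell$ contributes at most $C\beta^4\ell^{4H-1-d/2}$ to $w$.
If $\ell=\eps$ this follows by scaling. If $\ell=\delta>\eps$, so that $d=1$, the
integrand there is at most $C\beta^4\delta^{4H-2}|\xi|^{-2}$. Hence
\[
w\le C\beta^4\int_{1\le|\xi|^2\le1/\ell}|\xi|^{2-8H}d\xi\le C\kappa^2 .
\]
The last inequality is obtained by restricting (\ref{v}) to
$1\le|\xi|^2\le1/\ell$ and $|\xi|^2\le\tau\le2|\xi|^2$. This proves (a) and the
order of $v_{\ed}$. In particular $v_{\ed}\to\infty$, so (\ref{A}) implies
$\beta\to0$.

Let $d=1$. Since $(a_1/a_m)^{4H}\le(a_1/m)^H$, the Cauchy-Schwarz inequality
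gives
\[
\|U_m\|_\infty\le C\int\omega_md\xi
\le C\sqrt w\,m^{-H/2}\Big(\int a_1^{H-1}d\xi\Big)^{1/2},
\]
which is (b). Similarly
$\int\omega_1d\xi\le2\beta^2n+C\kappa n^{-1/2}$ for every $n\ge1$, by splitting
at $|\xi|=n$, and (c) follows. If $d=2$, then
$\int\omega_1d\xi\le C\beta^2\eps^{2H-1}\le C\kappa\to0$.
\end{proof}

Although we shall not need it, the constant in $v_{\ed}$ is explicit. Scaling and
dominated convergence show that, if $\delta/\eps\to0$ and
$(d,H)\ne(1,\frac38)$,
\[
v_{\ed}\sim\frac{2c_H^2\,\Gamma(\frac32-2H)\Gamma(\frac12+2H)\Gamma(1+\frac d2-4H)}
{(2\pi)^{1+d/2}\,\Gamma(\frac d2)}\,(4\eps)^{4H-1-d/2},
\]
while $v_{\ed}\sim c_H^2\Theta/(4\pi)$ if $(d,H)=(1,\frac38)$.

We now localize the kernel $G=\nabla\Gamma_1$. Introduce two time scales
\[
h=\begin{cases}\Theta^{-8}&\text{if }d=1,\\ \eps\Theta&\text{if }d=2,\end{cases}
\qquad\rho=h\Theta^6 .
\]

\begin{lemma}\label{lG}
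There is a kernel $G^h$, vanishing for $|r|>h$, such that
\[
N_2(G-G^h)=o(\kappa),\qquad N_2(G^h)\le C\kappa\Theta,
\]
\[
N_1(G^h)\le C\kappa h^{d/4},\qquad N_2(|y|G^h)\le C\kappa\sqrt h .
\]
If $d=2$, then also $N_\infty(G)+N_\infty(G^h)\le C\kappa\eps^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\lambda_n=2^n\ell$. Let $f_n$ be the restriction of
$q\mapsto e^{-q}\nabla p_{q+2\eps}$ to $[0,\ell)$ if $n=0$, and to
$[\lambda_{n-1},\lambda_n)$ if $n\ge1$. Then
$G=\beta^2\sum_n\gamma_\delta*f_n$, and we define
\[
G^h=\beta^2\mathbf 1_{\{|r|\le h\}}\sum_{\lambda_n\le h/2}\gamma_\delta*f_n .
\]
In the spatial norms $\|\cdot\|_2$, $\|\cdot\|_1$, $\||y|\cdot\|_2$ and, for
$d=2$, $\|\cdot\|_\infty$, we have $\|\nabla p_q\|=Cq^{-\alpha}$ and
$\|\partial_q\nabla p_q\|=Cq^{-\alpha-1}$, where respectively
\[
\alpha=\alpha_2:=\tfrac12+\tfrac d4,\qquad\alpha=\tfrac12,\qquad
\alpha=\tfrac d4,\qquad\alpha=\tfrac32 .
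\]
If $n\ge1$ or $\delta\le\eps$, it follows that
$\|f_n\|_{L^1}+\lambda_n\mathrm{Var}f_n\le C\lambda_n^{1-\alpha}e^{-\lambda_n/4}$.
If $n=0$ and $\delta>\eps$, then $d=1$ and $\alpha<1$, and we still have
$\|f_0\|_{L^1}\le C\ell^{1-\alpha}$. In all cases (\ref{bv}) gives
\[
\beta^2\|\gamma_\delta*f_n\|_{L^1}\le C\beta^2\lambda_n^{2H-\alpha}e^{-\lambda_n/4}
\le C\kappa\lambda_n^{\alpha_2-\alpha},
\]
because $2H\le\alpha_2$ and $\beta^2\ell^{2H-\alpha_2}\le C\kappa$. Summing over
$n$ proves every assertion except the first.

For the first one, use $|\gamma_\delta(r)|\le C|r|^{2H-2}$ in the terms with
$\lambda_n\le h/2$. This gives
\begin{align*}
N_2(G-G^h)&\le C\beta^2\sum_{\lambda_n>h/2}\lambda_n^{2H-\alpha_2}e^{-\lambda_n/4}
+C\beta^2h^{2H-1}\sum_{\lambda_n\le h/2}\lambda_n^{1-\alpha_2}\\
&\le C\beta^2h^{2H-\alpha_2}\log\Theta .
\end{align*}
If $2H<\alpha_2$, then $\kappa\asymp\beta^2\ell^{2H-\alpha_2}$ and
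$h\ge\ell\Theta$. If $2H=\alpha_2$, then $\kappa\asymp\beta^2\Theta^{1/2}$.
Either way the bound is $o(\kappa)$.
\end{proof}

\subsection{The martingale decomposition}

Fix $k$ and the points $z_1,\dots,z_k$. The windows $I_i$ may depend on $\ell$.
Take independent two-sided Brownian motions $B^i$, and let
$X^i_s=x_i+B^i_s-B^i_{T-t_i}$ for $s\geq T-t_i$.

The weight $\gamma_\delta$ looks into the future as well as the past. To deal
with this, we reveal each path slightly ahead of the previous one. Let
\[
\tilde B^i_s=B^i_{s+ih}-B^i_{-1+ih},\qquad-1\le s\le T,
\]
and let $(\cG_s)$ be the filtration of the Brownian motion
$\tilde B=(\tilde B^1,\dots,\tilde B^k)$. For $i<j$ define the interval, possibly
empty,
\[
J^{ij}=\big\{s:\ s+ih\in I_i,\ [s+ih-h,s+ih+h]\subset I_j\big\},
\]
and the adapted processes
\[
D^{ij}_s=X^i_{s+ih}-X^j_{s+jh}\quad(s\in J^{ij}),\qquad
\Lambda^{ij}_s=\kappa^2\int_{J^{ij}\cap[-1,s]}p_\rho(D^{ij}_r)dr .
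\]
On $J^{ij}$, the process $D^{ij}$ is a Brownian motion with variance $2$ per unit
time in each coordinate.

\begin{proposition}\label{pdec}
Assume (\ref{A}). There are a martingale $M=\int Y_s\cdot d\tilde B_s$ and a
negligible variable $\Xi$ such that
\begin{equation}
\exp\Big(\sum_{i<j}L^{ij}\Big)=\cE(M)\exp\Big(\sum_{i<j}\Lambda^{ij}\Big)e^\Xi,
\label{dec}
\end{equation}
and
\begin{equation}
\en(\langle M\rangle)\le C,\qquad
\en\Big(\int|Y_s|ds\Big)\le C\kappa h^{d/4}\Theta^{d-1}\to0 .  \label{enM}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: a crude bound.} Let $\mathsf Y$ be a field independent of $B^i$
with $\sup_s\|\mathsf Y(s,\cdot)\|_2\le\eta$. If $d=2$, assume also that
$\|\mathsf Y\|_\infty\le C\kappa\eps^{-1/2}$. Condition on $\mathsf Y$ and on the
past of $X^i$ at a time $s\ge T-t_i$. Since $p_r\le r^{-d/2}$, the conditional
expectation of $\int_s^{s+q}|\mathsf Y(r,X^i_r)|^2dr$ is at most
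\begin{equation}
C\eta^2\sqrt q\quad(d=1),\qquad
C\kappa^2+C\eta^2\log(1+q/\eps)\quad(d=2).  \label{crude}
\end{equation}
By (\ref{A}), this is bounded if $\eta\le C\kappa$ and $q\le T$. It tends to zero
if $\eta=o(\kappa)$ and $q\leq T$, and also if $\eta\le C\kappa$ and $q\le\rho$.
Lemmas \ref{lU}(a) and \ref{lG} show that, for every path and interval,
\begin{equation}
\|(G^h)^X_I(s,\cdot)\|_2\le C\kappa,\qquad
\|(G-G^h)^X_I(s,\cdot)\|_2=o(\kappa).  \label{l2}
\end{equation}

\textbf{Step 2: the martingale.} For $i<j$ let
\[
Y^{ij}_s=\mathbf 1_{J^{ij}}(s)\int_{-h}^hG^h(r,X^i_{s+ih}-X^j_{s+ih+r})dr,\qquad
M^{ij}=\int Y^{ij}_s\cdot d\tilde B^i_s .
\]
The integrand is adapted because $j\ge i+1$. Apply (\ref{ito}) with $m=1$,
$X=X^j$, $I=I_j$ and $X'=X^i$. By Lemma \ref{lU}(c), $L^{ij}$ differs from
$\int_{I_i}G^{X^j}_{I_j}(s,X^i_s)\cdot dB^i_s$ by a uniformly small amount. This
integral is the sum of $M^{ij}$ and two other terms. The first is the integral
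over $I_i$ with the kernel $G-G^h$. The second is the integral with the kernel
$G^h$ over those times of $I_i$ within distance $h$ of an endpoint of $I_j$. In
the filtration of $B^i$ enlarged by $B^j$, their brackets have energy $o(1)$ by
Step 1. Lemma \ref{lneg}(a) shows that $L^{ij}-M^{ij}$ is negligible.

Put $M=\sum_{i<j}M^{ij}$. Step 1 gives $\en(\langle M^{ij}\rangle)\le C$, and
hence the first bound in (\ref{enM}). Conditioning on $B^j$ in the same way, we
get
\[
\en\Big(\int|Y^{ij}_s|ds\Big)\le\int_0^T\min\big(N_\infty(G^h),q^{-d/2}N_1(G^h)\big)dq,
\]
and Lemma \ref{lG} gives the second bound.

\textbf{Step 3: $\frac12\langle M^{ij}\rangle-\Lambda^{ij}$ is negligible.} Take
$s$ and $s'=s+q$ in $J^{ij}$ with $q\ge\rho$, and let $\ell$ be so small that
$\rho\geq 2kh$. Write $s''=s'+ih-h$. Then $Y^{ij}_{s'}=\cY(\Delta)$, where
\[
\Delta=X^i_{s'+ih}-X^j_{s''},\qquad
\cY(y)=\int_{-h}^hG^h\big(r,y-(X^j_{s''+h+r}-X^j_{s''})\big)dr .
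\]
Since $s''\ge s+jh$, the random function $\cY$ is independent of
$(\cG_s,\Delta)$. Given $\cG_s$, the vector $\Delta$ is Gaussian with mean
$D^{ij}_s$ and variance $q'=2q-(j-i+1)h$. With $F(y)=\frac12E|\cY(y)|^2$, we
obtain
\[
E\big(\tfrac12|Y^{ij}_{s'}|^2\,\big|\,\cG_s\big)=(p_{q'}*\check F)(D^{ij}_s),\qquad
E\big(\kappa^2p_\rho(D^{ij}_{s'})\,\big|\,\cG_s\big)=\kappa^2p_{2q+\rho}(D^{ij}_s),
\]
where $\check F(y)=F(-y)$. By (\ref{mean}) and (\ref{l2}),
$\int F=\kappa^2(1+o(1))$. Also $\|\cY\|_2\le C\kappa$, and
\[
\||y|\cY\|_2\le N_2(|y|G^h)+N_2(G^h)\sup_{0\le r\le2h}|X^j_{s''+r}-X^j_{s''}| .
\]
The Cauchy-Schwarz inequality and Lemma \ref{lG} give
$\int|y|F(y)dy\le C\kappa^2\Theta\sqrt h=o(\kappa^2\sqrt\rho)$. Therefore,
uniformly in $q\ge\rho$,
\begin{align*}
\|p_{q'}*\check F-\kappa^2p_{2q+\rho}\|_\infty
&\le Cq^{-d/2}\Big(\Big|\int F-\kappa^2\Big|+\frac1{\sqrt q}\int|y|F
+\frac{\kappa^2\rho}q\Big)\\
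&\le C\kappa^2q^{-d/2}\big(o(1)+\rho/q\big).
\end{align*}
By (\ref{A}), $\kappa^2\int_\rho^Tq^{-d/2}dq\le C$ and
$\kappa^2\rho^{1-d/2}\to0$. So the integral of this bound over $q\in[\rho,T]$
tends to zero. The lags $q\le\rho$ contribute $o(1)$ to the conditional increment
of $\langle M^{ij}\rangle$, by Step 1, and at most $C\kappa^2\rho^{1-d/2}$ to
that of $\Lambda^{ij}$. Both processes have bounded energy, so Lemma
\ref{lneg}(b) applies.

\textbf{Step 4: the cross brackets are negligible.} The only ones that do not
vanish are $\langle M^{ij},M^{il}\rangle=\int Y^{ij}\cdot Y^{il}ds$ with
$j\ne l$. Consider the energy of $\int|Y^{ij}||Y^{il}|ds$. The lags $q\le\rho$
contribute $o(1)$, by Step 1 and the Cauchy-Schwarz inequality. For $q\ge\rho$,
use the representation of Step 3 for both factors, and condition on $\cG_s$, on
$B^i$ and on the two functions $\cY$. The two vectors $\Delta$ are then
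independent, with densities bounded by $Cq^{-d/2}$. These lags contribute at most
\[
CN_1(G^h)^2\int_\rho^Tq^{-d}dq\le C\kappa^2h^{d/2}\int_\rho^Tq^{-d}dq\to0 .
\]

We have shown that $\sum L^{ij}-M$ and
$\frac12\langle M\rangle-\sum\Lambda^{ij}$ are negligible. This is (\ref{dec}).
\end{proof}

The next lemma says that the factor $\cE(M)$ averages out.

\begin{lemma}\label{lweak}
Let $N=\int n_s\cdot d\tilde B_s$ satisfy $\en(\langle N\rangle)\le C$ and
$\en(\int|n_s|ds)\to0$, and let $\Xi$ be negligible. Suppose that $F_\ell\to F$
in every $L^p$, $p<\infty$, where $F$ is a fixed functional of the increments of
$B^1,\dots,B^k$ on $[0,T]$. Then $E[F_\ell\,\cE(N)e^\Xi]\to EF$.
\end{lemma}

\begin{proof}
By Lemma \ref{lneg}(c) and H\"older's inequality, we may take $\Xi=0$ and
$F_\ell=F$, and it is enough to consider a set of functionals that is total in
every $L^p$. We take $F=\cE(N')$ with $N'=\sum_i\int_0^T\psi_i\cdot dB^i$ and
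$\psi_i$ bounded and deterministic. Then $N'$ is an integral with respect to
$\tilde B$ with a bounded integrand. So
$|\langle N,N'\rangle|\le C\int|n_s|ds$ is negligible. Applying Lemma
\ref{lneg}(c) to $N+N'$, we get
\[
E[F\cE(N)]=E\big[\cE(N+N')e^{\langle N,N'\rangle}\big]\to1=EF .
\]
\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{p1}
Let $d=1$ and $\kappa\to\sigma<\infty$. For fixed windows $I_i$, the expectation
(\ref{mom}) converges to
\begin{equation}
E\Big[\prod_{i=1}^kg_i(X^i_T)\exp\Big(\sigma^2\sum_{i<j}\int_{I_i\cap I_j}
\delta_0(X^i_s-X^j_s)ds\Big)\Big].  \label{lim1}
\end{equation}
\end{proposition}

\begin{proof}
Since $p_\rho\le\rho^{-1/2}$ and $|p_\rho'|\le\rho^{-1}$,
\[
E\Big|\Lambda^{ij}-\kappa^2\int_{I_i\cap I_j}p_\rho(X^i_s-X^j_s)ds\Big|
\le C\Big(\frac{\sqrt h}\rho+\frac h{\sqrt\rho}\Big)\to0 .
\]
By the continuity of Brownian local time, $\Lambda^{ij}$ converges in probability
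to $\sigma^2\int_{I_i\cap I_j}\delta_0(X^i_s-X^j_s)ds$. Over a time interval of
length $q$ its energy is at most $C\sqrt q$. Applying (\ref{kh}) on short
intervals, together with H\"older's inequality, shows that all its exponential
moments are bounded. Hence $\prod_ig_i(X^i_T)\exp(\sum\Lambda^{ij})$ converges in
every $L^p$. Proposition \ref{pdec} and Lemma \ref{lweak} finish the proof.
\end{proof}

In dimension two the windows have to be chosen on a logarithmic scale. For
$z=(t,x)$ with $t>0$ and $0\le a<a'\le1$, put
\[
I_z(a,a')=[T-t+\tau_a,\ T-t+\tau_{a'}],\qquad\tau_0=0,\quad
\tau_a=t\eps^{1-a}\ \ (a>0).
\]
In particular $I_z(0,1)=[T-t,T]$.

\begin{proposition}\label{p2}
Let $d=2$ and $\kappa^2\Theta/(4\pi)\to b<1$, and put $c(a)=-\log(1-ba)$. For
$I_i=I_{z_i}(a_i,a_i')$, the expectation (\ref{mom}) converges to
\begin{equation}
\prod_{i=1}^kp_{t_i}g_i(x_i)\prod_{i<j,\ z_i=z_j}
\exp\Big(\big(c(a_i'\wedge a_j')-c(a_i\vee a_j)\big)_+\Big).  \label{lim2}
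\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: one pair.} For $0\le q\le T$ and $y\in\R^2$, let
\[
\Phi(q,y)=E\exp\Big(\kappa^2\int_0^qp_\rho(y+B_{2r})dr\Big).
\]
Then $\Phi=1+\mathcal K\Phi$, where
\[
\mathcal K\phi(q,y)=\kappa^2\int_0^q\int_{\R^2}p_{2r}(y-y')p_\rho(y')\phi(q-r,y')dy'dr .
\]
Put $\Psi=\mathcal K1$. Uniformly in $q$ and $y$,
\begin{equation}
\Psi(q,y)=\kappa^2\int_0^qp_{2r+\rho}(y)dr
=\frac{\kappa^2}{4\pi}\log_+\frac{q+\rho}{|y|^2+\rho}+O(\kappa^2).  \label{psi}
\end{equation}
The norm of $\mathcal K$ on bounded functions is $\Psi(T,0)$, which tends to
$b<1$. So $1\le\Phi\le C$. Since $\int_0^\infty|\nabla p_{2r}(y)|dr=C/|y|$, it
follows that
\begin{equation}
|\nabla\log\Phi(q,y)|\le C\kappa^2\psi(y),\qquad\psi(y)=(|y|^2+\rho)^{-1/2}.
\label{grad}
\end{equation}
We claim that
\begin{equation}
\Phi=\tilde\Phi+O(\kappa^2),\qquad
\tilde\Phi(q,y):=1+\frac{\Psi(q,y)}{1-\Psi(q,0)} .  \label{phi}
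\end{equation}
Indeed, $0\le\Psi(q,0)-\Psi(q,y)\le C\kappa^2|y|^2/\rho$, so
$\tilde\Phi(q,y)=(1-\Psi(q,0))^{-1}+O(\kappa^2|y|^2/\rho)$. Using
$p_\rho(y)|y|^2/\rho\le Cp_{2\rho}(y)$, we find
\[
\mathcal K\tilde\Phi(q,y)=\kappa^2\int_0^q\frac{p_{2r+\rho}(y)}{1-\Psi(q-r,0)}dr
+O(\kappa^2).
\]
For $r\le q/2$ we have $\Psi(q-r,0)=\Psi(q,0)+O(\kappa^2)$, and the range $r>q/2$
contributes $O(\kappa^2)$. Thus $\tilde\Phi=1+\mathcal K\tilde\Phi+O(\kappa^2)$,
and (\ref{phi}) follows by inverting $1-\mathcal K$.

\textbf{Step 2: factorization over pairs.} If $J^{ij}=[s_0,s_1]$, the process
$e^{\Lambda^{ij}_s}\Phi(s_1-s,D^{ij}_s)$ is a martingale on $J^{ij}$. Therefore
$e^{\Lambda^{ij}}=\Phi^{ij}\cE(K^{ij})$, where
\[
\Phi^{ij}=\Phi(s_1-s_0,D^{ij}_{s_0}),\qquad
K^{ij}=\int_{J^{ij}}\nabla\log\Phi(s_1-s,D^{ij}_s)\cdot dD^{ij}_s .
\]
If $J^{ij}$ is empty, set $\Phi^{ij}=1$ and $K^{ij}=0$. For all $y$ and
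$q\le2T$,
\[
E\psi(y+B_q)\le C(q+\rho)^{-1/2},\qquad E\psi(y+B_q)^2\le C\Theta(q+\rho)^{-1}.
\]
Together with (\ref{grad}), these bounds have four consequences.

First, $\en(\langle K^{ij}\rangle)\le C\kappa^4\Theta^2\le C$. Second, the time
integral of the modulus of the integrand of $K^{ij}$ has energy at most
$C\kappa^2\to0$.

Third, the bracket of two different martingales $K^{ij}$ and $K^{lm}$ vanishes
unless the two pairs share an index. In that case its variation is at most
$C\kappa^4\int\psi(D^{ij}_s)\psi(D^{lm}_s)ds$, integrated over
$J^{ij}\cap J^{lm}$. Given the past and the common path, the two factors are
independent. So this process has energy at most
$C\kappa^4\int_0^T(q+\rho)^{-1}dq\le C\kappa^4\Theta\to0$.

Fourth, the variation of $\langle M,K^{ij}\rangle$ is at most
$C\kappa^2\rho^{-1/2}\int|Y_s|ds$. By (\ref{enM}) its energy is at most
$C\kappa^3\Theta\sqrt{h/\rho}\to0$.

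Thus all cross brackets are negligible. With $N=M+\sum K^{ij}$, the identity
(\ref{dec}) becomes
\begin{equation}
\exp\Big(\sum_{i<j}L^{ij}\Big)=\Big(\prod_{i<j}\Phi^{ij}\Big)\cE(N)e^{\Xi'},
\label{dec2}
\end{equation}
where $\Xi'$ is negligible and $N$ satisfies the hypotheses of Lemma
\ref{lweak}.

\textbf{Step 3: the limit of $\Phi^{ij}$.} Suppose that $z_i=z_j$, and put
$a=a_i\vee a_j$ and $a'=a_i'\wedge a_j'$. If $a\ge a'$, then $\Phi^{ij}=1$. If
$a<a'$, then $s_1-s_0=\eps^{1-a'+o(1)}$, and $D^{ij}_{s_0}$ is centered Gaussian
with variance $2\tau_a+O(h)$. Hence $|D^{ij}_{s_0}|^2+\rho=\eps^{1-a+o(1)}$ in
probability. By (\ref{psi}) and (\ref{phi}),
\[
\Phi^{ij}\to1+\frac{b(a'-a)}{1-ba'}=e^{c(a')-c(a)}\quad\text{in probability.}
\]
If $z_i\ne z_j$, then $D^{ij}_{s_0}$ is Gaussian with mean $x_i-x_j$ and variance
at least $|t_i-t_j|$. So $1/|D^{ij}_{s_0}|$ is bounded in probability, and
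$\Phi^{ij}\to1$. As the $\Phi^{ij}$ are bounded, these limits hold in every
$L^p$. Now (\ref{lim2}) follows from (\ref{dec2}) and Lemma \ref{lweak}.
\end{proof}

\section{Limit of the solution in dimension one}

Let $\zeta$ be a space-time white noise independent of $W^H$. For $\sigma\ge0$,
let $Z$ be the solution of the It\^o equation
\begin{equation}
Z_{t,x}=p_tu_0(x)+\sigma\int_0^t\int_\R p_{t-s}(x-y)Z_{s,y}\,\zeta(ds,dy).
\label{she}
\end{equation}
Convergence jointly with $W^H$ means jointly with any finite number of variables
$W^H(\phi)$, $\phi\in C_c^\infty$.

\begin{theorem}\label{t1}
Let $d=1$ and $0<H\le\frac38$. Let $\ed\to0$ in an arbitrary way, and suppose
that $\beta^4v_{\ed}\to\sigma^2\in[0,\infty]$.
\begin{enumerate}
\item If $\sigma<\infty$, then $u^{\ed}$ converges to $Z$ in law in
$C([0,\infty)\times\R)$, with the locally uniform topology, jointly with $W^H$.
All mixed moments converge. In particular, for every $k\ge1$,
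\[
\lim E\big[(u^{\ed}_{t,x})^k\big]=E\Big[\prod_{j=1}^ku_0(x+B^j_t)
\exp\Big(\sigma^2\sum_{i<j}\int_0^t\delta_0(B^i_s-B^j_s)ds\Big)\Big].
\]
\item If $\sigma=\infty$, then $u^{\ed}_{t,x}\to0$ in probability for all $t>0$
and $x\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: moments.} Let $\sigma<\infty$, and let $Z^r$ be the solution of
the It\^o equation started from the constant $1$ at time $r$. For
$0\le r\le t\le T$ and $z=(t,x)$, we match the variables
\[
u^{\ed}_{t,x},\quad u[z,[T-t,T-r],1],\quad\exp^\diamond W^H(\phi)
\qquad\text{with}\qquad Z_{t,x},\quad Z^r_{t,x},\quad\exp^\diamond W^H(\phi).
\]
The mixed moments of the variables $Z_{t,x}$ and $Z^r_{t,x}$ are given by
(\ref{lim1}). This is the standard moment formula for the It\^o equation, see
\cite{BC} and \cite[Section 5]{HN}. So Proposition \ref{p1} gives the convergence
of the mixed moments that involve only the first two kinds of variables.

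Including variables $\exp^\diamond W^H(\phi)$ multiplies (\ref{mom}) by their own
joint moment, and inserts inside the expectation the factors
\[
\exp\Big(\beta\,\mathrm{Cov}\Big(W^H(\phi),\int_{I_i}\dot W^{\ed}_{T-s,X^i_s}ds\Big)\Big).
\]
The covariance, taken for a fixed path, is bounded by
$T\|\mathcal D\phi\|_\infty$. Since $\beta\to0$, these factors tend to $1$
uniformly. Hence all mixed moments of the first family converge to those of the
second.

\textbf{Step 2: finite-dimensional distributions.} We check the hypothesis of
Lemma \ref{lmom}. The variable $W^H(\phi)$ belongs to $\mathcal A$, being the
derivative of $\exp^\diamond W^H(\lambda\phi)$ at $\lambda=0$. Let
$\chi\in C_c(\R)$, and let $(r_n)$ be a partition of $[0,t]$. By (\ref{she}),
\[
\sum_n\int_\R\chi(x)\big(Z^{r_{n-1}}_{r_n,x}-1\big)dx
=\sigma\sum_n\int_{r_{n-1}}^{r_n}\int_\R p_{r_n-s}\chi(y)\,Z^{r_{n-1}}_{s,y}\,\zeta(ds,dy).
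\]
The left-hand side lies in $\mathcal A$, as a limit of Riemann sums. As the mesh
tends to zero, $\|Z^{r_{n-1}}_{s,y}-1\|_p\to0$ and
$\|p_{r_n-s}\chi-\chi\|_2\to0$, uniformly. By Burkholder's inequality, the
right-hand side tends to $\sigma\zeta(\mathbf 1_{[0,t]}\otimes\chi)$ in every
$L^p$. All the limiting variables are measurable with respect to these Gaussian
variables and $W^H$. So Lemma \ref{lmom} applies.

\textbf{Step 3: tightness.} Let $V=R^{X'}_{I'}$ for an arbitrary continuous path
$X'$ and interval $I'$. On an interval of length $q\le1$, use (\ref{ito}) with
$m=1/q$. By Lemma \ref{lU}(a),(b) and (\ref{crude}), the integral of $V$ along an
independent Brownian motion $X$ equals $O(q^{H/2})$ plus a martingale whose
bracket has energy at most $C\sqrt q$. Hence, by (\ref{kh}), for all sufficiently
small $q$ and every starting point,
\begin{equation}
E^X\Big|\exp\Big(\int_s^{s+q}V(r,X_r)dr\Big)-1\Big|\le Cq^{H/2}.  \label{short}
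\end{equation}
For $X$ associated with $z=(t,x)$, define
\[
S(z)=E^X\Big[u_0(X_T)\Big(\exp\Big(\int_{T-t}^TV(s,X_s)ds\Big)-1\Big)\Big].
\]
The Markov property and (\ref{short}) show that $S$ is bounded and that
\[
\big|S(t,x)-p_qS(t-q,\cdot)(x)\big|\le Cq^{H/2}\qquad(q\le t).
\]
Take two close points $z,z'$ and put $q=|z-z'|^{1/2}$. We apply the last
inequality at both points, going back to the time $t_0=(t\wedge t'-q)_+$. If
$t_0=0$, we use $S(0,\cdot)=0$. Otherwise we use
$\|p_{t-t_0}(x-\cdot)-p_{t'-t_0}(x'-\cdot)\|_1\le Cq$. In both cases
\[
|S(z)-S(z')|\le C|z-z'|^{H/4},
\]
uniformly in $X'$ and $I'$.

Put $\bar u_z=u^{\ed}_{t,x}-p_tu_0(x)$. By (\ref{mom}),
$E[\bar u_z\bar u_{z''}]=E^{X'}[u_0(X'_T)S(z)]$, where $X'$ and $I'$ are the path
and the full window of $z''$. Taking $z''=z$ and $z''=z'$, we get
$E(\bar u_z-\bar u_{z'})^2\le C|z-z'|^{H/4}$. The same holds when $\beta$ is
replaced by $\sqrt{p-1}\,\beta$. The $n$th chaos of $\bar u$ is proportional to
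$\beta^n$, so hypercontractivity \cite[Theorem 1.4.1]{Nu} gives
\[
\|\bar u_z-\bar u_{z'}\|_p\le C_p|z-z'|^{H/8}\qquad(p\ge2).
\]
Kolmogorov's criterion provides continuous versions and tightness. This proves
part 1.

\textbf{Step 4: strong coupling.} Let $\kappa\to\infty$. Since $|u^{\ed}|$ is at
most $\|u_0\|_\infty$ times the solution started from $1$, we may assume
$u_0\equiv1$. By Lemma \ref{lmon} and part 1, for every finite $\sigma$,
\[
\limsup E\big[(u^{\ed}_{t,x})^{1/2}\big]\le E\big[Z_{t,x}^{1/2}\big].
\]
It remains to see that the right-hand side vanishes as $\sigma\to\infty$. Let
$\eta=\zeta([0,t]\times[x-n,x+n])$. The $S$-transform of (\ref{she}) and the
Feynman-Kac formula give
\[
E[Z_{t,x}e^{\lambda\eta}]=E[e^{\lambda\eta}]\,
E\exp\Big(\lambda\sigma\int_0^t\mathbf 1_{\{|B_s|\le n\}}ds\Big).
\]
So under $Z_{t,x}dP$ the variable $\eta$ has the law of
$\eta+\sigma\int_0^t\mathbf 1_{\{|B_s|\le n\}}ds$, with $B$ independent of
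$\eta$. Splitting according to whether $\eta\le\sigma t/2$, and using the
Cauchy-Schwarz inequality, we obtain
\[
E\big[Z_{t,x}^{1/2}\big]\le\Big(P\big(\sup_{s\le t}|B_s|>n\big)
+P(\eta\le-\sigma t/2)\Big)^{1/2}+P(\eta>\sigma t/2)^{1/2}.
\]
Let first $\sigma$ and then $n$ tend to infinity.
\end{proof}

\begin{remark}\label{r38}
{\rm For $d=1$ and $\frac38<H<\frac12$ no renormalization is needed; compare
\cite{Ch}. In this range the quantity $w$ in the proof of Lemma \ref{lU} is at
most $C\beta^4$. So (\ref{short}) holds for every fixed $\beta$, and $u^{\ed}$ is
bounded in $L^2$, hence in every $L^p$ by hypercontractivity. In Fourier
variables, its chaos kernels are the formal kernels $f_n$ of (\ref{eq})
multiplied by $\prod_j\hat\varphi_\delta(\tau_j)\hat p_\eps(\xi_j)$, up to the
sign convention for $\tau_j$. These factors have modulus at most one and tend to
one. Fatou's lemma gives $\sum_nn!\|f_n\|^2<\infty$, and dominated convergence
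shows that $u^{\ed}_{t,x}$ tends to the solution in $L^2$, and so in every
$L^p$.}
\end{remark}

\section{Limit of the solution in dimension two}

\begin{theorem}\label{t2}
Let $d=2$ and $0<H<\frac12$. Let $\delta\le\eps\to0$, and suppose that
\[
\frac1{4\pi}\,\beta^4v_{\ed}\log\frac1\eps\to b\in[0,\infty].
\]
\begin{enumerate}
\item If $b<1$, then the finite-dimensional distributions of
$\{u^{\ed}_{t,x},t>0,x\in\R^2\}$ converge, jointly with $W^H$, to those of
\[
p_tu_0(x)\exp\Big(\sigma_b\,\mathcal N_{t,x}-\frac{\sigma_b^2}2\Big),\qquad
\sigma_b^2=\log\frac1{1-b},
\]
where the $\mathcal N_{t,x}$ are independent standard normal variables,
independent of $W^H$. All mixed moments converge. In particular, for every $t>0$
and $k\ge1$,
\[
\lim E\big[(u^{\ed}_{t,x})^k\big]=(p_tu_0(x))^k(1-b)^{-k(k-1)/2}.
\]
\item If $b\ge1$, then $u^{\ed}_{t,x}\to0$ in probability for all $t>0$ and
$x\in\R^2$.
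\end{enumerate}
\end{theorem}

\begin{proof}
Let $b<1$, and fix finitely many distinct points $z=(t,x)$ with $0<t\le T$.
Attach to them independent one-dimensional Brownian motions $\mathcal B^z$,
independent of $W^H$. We match $u[z,I_z(a,a'),g]$ with
\[
Z[z,a,a',g]=p_tg(x)\exp^\diamond\big(\mathcal B^z_{c(a')}-\mathcal B^z_{c(a)}\big).
\]
The mixed moments of the latter variables are exactly (\ref{lim2}). So
Proposition \ref{p2} gives the convergence of all mixed moments, and the
variables $\exp^\diamond W^H(\phi)$ can be added as in Step 1 of the proof of
Theorem \ref{t1}. If $(a_n)$ is a partition of $[0,a]$ whose mesh tends to zero,
Burkholder's inequality shows that
\[
\sum_n\big(Z[z,a_{n-1},a_n,1]-1\big)\to\mathcal B^z_{c(a)}
\]
in every $L^p$. Hence Lemma \ref{lmom} applies. Since
$u^{\ed}_{t,x}=u[z,I_z(0,1),u_0]$ and $c(1)=\sigma_b^2$, part 1 follows.

If $b\ge1$, we may again assume $u_0\equiv1$. By Lemma \ref{lmon} and part 1, for
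every $b'<1$,
\[
\limsup E\big[(u^{\ed}_{t,x})^{1/2}\big]\le e^{-\sigma_{b'}^2/8}=(1-b')^{1/8}.
\]
Letting $b'\uparrow1$ completes the proof.
\end{proof}

We conclude with the exact condition for the moments to stay bounded.

\begin{corollary}\label{cor}
Assume (\ref{range}), $u_0\ge0$ and $u_0\not\equiv0$. Fix $t>0$, $x\in\R^d$ and
$p>1$. Then $\limsup E[(u^{\ed}_{t,x})^p]<\infty$ if and only if
\[
\limsup\beta^4v_{\ed}<\infty\quad(d=1),\qquad
\limsup\beta^4v_{\ed}\log\frac1\eps<4\pi\quad(d=2).
\]
If $\beta$ is fixed, then $u^{\ed}_{t,x}\to0$ in probability and
$E[(u^{\ed}_{t,x})^p]\to\infty$.
\end{corollary}

\begin{proof}
Pass to subsequences along which the hypothesis of Theorem \ref{t1} or Theorem
\ref{t2} holds. Under part 1 of either theorem, all moments are bounded. Under
part 2, $u^{\ed}_{t,x}$ tends to zero in probability while its mean is
$p_tu_0(x)>0$, so its $p$th moment tends to infinity. A fixed $\beta$ falls under
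part 2 because $v_{\ed}\to\infty$.
\end{proof}

\end{document}
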